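\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\one}{\mathbf 1}
\newcommand{\EE}{\mathcal E}
\newcommand{\Dn}{\widetilde D_n}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}{\leftrightarrow}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[First passage sets in arbitrary domains]{First passage sets of the 2D Gaussian free field in arbitrary domains: convergence and a sharp threshold}
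\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aru, Lupu and Sep\'ulveda proved that the first passage set (FPS) of the metric graph Gaussian free field converges to a measurable function of the continuum field, for finitely connected domains and piecewise constant boundary conditions. We show that convergence in law holds in every bounded open set, for bounded boundary values that are almost everywhere continuous, and for all boundary conditions above the level. We then characterize the open sets in which the FPS converges for every convergent sequence of harmonic functions. This holds, and the limit is a function of the field, if the annuli separating the boundary at scale $r$ have modulus $O(|\log r|^{2/3})$. The exponent $2/3$ is optimal: for each larger exponent there is a domain in which the limiting FPS of constant level is not determined by the field.
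\end{abstract}

\subjclass[2020]{60G15; 60G60; 60J45; 60K35}
\keywords{first passage set; Gaussian free field; local set; loop-soup; metric graph}
\maketitle

\section{Introduction}

This article studies the scaling limit of the first passage sets (FPS) of the two-dimensional Gaussian free field (GFF) when the domain and the boundary condition are irregular.

On a metric graph the GFF is a continuous function \cite{Lu1}. Its FPS of level $-a$ consists of the points that can be joined to the boundary without the field dropping below $-a$ \cite{LW}. Aru, Lupu and Sep\'ulveda constructed a continuum counterpart $\A_{-a}$, a local set that is a measurable function of the field \cite{ALS1}. The main result of \cite{ALS2}, Proposition 4.7, links the two objects. In a finitely connected domain with a bounded, piecewise constant boundary condition, the metric graph GFF and its FPS converge jointly in law. If the fields converge in probability, so do the sets.

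As far as we know, this is still the most general convergence theorem for the FPS. It is applied to crossing probabilities in \cite{LiuWu,KPS}, and \cite{ALS3} proves the convergence of all sign clusters in a simply connected domain with zero boundary condition. Rougher boundary conditions have been studied for a single level line of the continuum field in a simply connected domain: regulated functions in \cite{PW}, and non-negative measures in \cite{LuWu}.

One would like to say that the FPS converges whenever the field does. We determine how far this is true.

The first result is Theorem \ref{ThmLaw}: \textit{in every bounded open set, the metric graph GFF and its FPS converge jointly in law, and the limit does not depend on the approximation.} The boundary values may be given by any bounded function that is continuous almost everywhere for the harmonic measure. One may also take any convergent sequence of harmonic functions that stay above the level.

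The second result concerns arbitrary boundary conditions. Call an open set \textit{sticky} if the macroscopic sign clusters of the zero boundary field reach its boundary with positive probability in the scaling limit. Theorem \ref{ThmProb} says that \textit{the FPS converges for all approximations and all locally uniformly convergent harmonic functions if and only if the open set is not sticky. In that case the limit is a function of the field, and the convergence holds in probability.} No bound, sign condition or boundary trace is required.

The third result locates the transition. Call a compact set $\alpha$-perfect if the annuli around its points that avoid it have modulus $O(|\log r|^\alpha)$ at scale $r$ (Definition \ref{DefPerfect}). For $\alpha=0$ these are the uniformly perfect sets. Theorems \ref{ThmThick} and \ref{ThmCantor} state that \textit{an open set with $2/3$-perfect boundary is not sticky, whereas for every $\alpha>2/3$ there is a domain with $\alpha$-perfect boundary in which $\A_{-a}$ is not a measurable function of the GFF.} In that domain there are also uniformly bounded harmonic functions that tend to $0$ and whose FPS of level $0$ stay macroscopic. So the unrestricted form of \cite[Proposition 4.7]{ALS2} is false. The positive statement is stable under countable unions and covers all countably connected domains. We do not obtain a geometric condition that is both necessary and sufficient for an individual domain.

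The proof in \cite{ALS2} identifies the limit through the almost sure uniqueness of the continuum FPS, which fails in general by Theorem \ref{ThmCantor}. We compare metric graphs with each other instead, and use \cite[Proposition 4.7]{ALS2} only in polygons. The main tool is a reflection principle. For a non-negative boundary condition, a positive cluster that is not attached to the boundary is exactly as likely as its negative copy. Being negative can be observed locally, although being unattached cannot. The exponent $2/3$ appears because an annulus of modulus $\ell$ gives a crossing path a chance of order $\ell^{-1/2}$ to be attached to the boundary. When $\ell=t^\alpha$ at scale $e^{-t}$, these chances add up to $\int^\infty t^{-3\alpha/2}\,dt$.

Several ingredients come from earlier work. The exponential martingale behind Lemma \ref{LemHit} is used in \cite{LW,DW,DPR1}, and Lemma \ref{LemCM} is a version of a change of measure from \cite{DPR2}. Excluding extra connections by matching connection probabilities is an idea of \cite{Lu2}. Our counterexample is a planar relative of Pr\'evost's trees with long edges, on which sign clusters are unbounded \cite{Pr}. Another kind of additional randomness in a scaling limit of clusters occurs in dimensions three to five \cite{CD}.

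Section \ref{SecMetric} contains hitting estimates on the metric graph. Section \ref{SecSetup} fixes the notion of approximation and bounds the influence of the region near the boundary. The convergence theorems are proved in Section \ref{SecConv}, and the threshold in Section \ref{SecThreshold}.

\section{Preliminaries on the metric graph}\label{SecMetric}

We first fix notation and recall the Markov property and the isomorphism theorem. From these we derive estimates that are uniform in the domain.

\subsection{The free field, its clusters and its first passage sets}

Let $\widetilde\Z^2_n$ be the metric graph of $(2^{-n}\Z)^2$ with unit conductances. Derivatives and integrals on it refer to the intrinsic length, which is $1$ for each edge. Distances are Euclidean, and $E^r$ is the closed $r$-neighbourhood of a set $E$. We identify a subset of the plane with its trace on $\widetilde\Z^2_n$.

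Fix a large open square $Q$ with integer corners. A \textit{block} is a finite union of closed dyadic squares in $Q$, and $W\Subset W'$ means $W\subset\Int W'$. We always take $n$ so large that the blocks under consideration are unions of faces. A \textit{metric domain} is an open subset $\Omega\subset Q$ of $\widetilde\Z^2_n$ with finitely many boundary points. Constants $c,C>0$ never depend on $n$ or $\Omega$.

Let $\EE(f)=\int (f')^2$, let $H^1_0(\Omega)$ be the space of finite energy functions vanishing on $\partial\Omega$, and let $G_\Omega$ be the Green's function. We write $f(g)=\int f\,dg$ for a measure $g$, and use the same convention in each variable of $G_\Omega$. For a Lipschitz function $\chi$ of the plane, $\EE(\chi)$ is bounded uniformly in $n$, and
\begin{equation}\label{EqCut}
\EE(\chi h)=\int(\chi')^2h^2+\EE(h,\chi^2h).
\end{equation}
The last term is zero if $h$ is harmonic and $\chi h$ vanishes on $\partial\Omega$.

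Let $S$ be relatively closed in $\Omega$, with finite boundary. We denote by $H_Sf$ the function that equals $f$ on $S$, vanishes on $\partial\Omega$ and is harmonic elsewhere. On $H^1_0(\Omega)$, the map $H_S$ is an orthogonal projection. For compact $S$ put $\capa(S)=\EE(H_S1)$. For a finite positive measure $g$ put
\[
\Lambda_g(S)=G_\Omega(g,g)-G_{\Omega\setminus S}(g,g)=\EE(H_SG_\Omega g).
\]
This is the mass of the paths from $g$ to $g$ that visit $S$, so it is increasing and subadditive in $S$. The Cauchy--Schwarz inequality gives
\begin{align}
|H_Sf(x)|^2&\le \EE(f)\,(G_\Omega-G_{\Omega\setminus S})(x,x)&&\text{for }f\in H^1_0(\Omega),\label{EqCS1}\\
\Lambda_e(S)&\ge G_\Omega(e,g)^2/G_\Omega(g,g)&&\text{if $g$ is carried by $S$.}\label{EqCS2}
\end{align}

Let $P_y$ be the law of the metric graph Brownian motion $X$ started at $y$. We use the following standard estimates for vertices $y,y'$; see \cite[Chapters 4 and 6]{LL}.
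\begin{enumerate}
\item[(G1)] If $\Omega$ lies in a disc of radius $\rho\geq 2^{-n}$, then $G_\Omega(y,y')\le C\log\big(4\rho/(|y-y'|\vee2^{-n})\big)$. Hence the vertices of a path of diameter at least $r\ge 2^{2-n}$ carry a probability measure $g$ with $G_\Omega(g,g)\le C\log(4\rho/r)$: take one vertex in each row, or in each column.
\item[(G2)] Let $\ell$ exceed an absolute constant and let $se^{-\ell}\ge2^{-n}$. If $\Omega$ contains the annulus with centre $x$ and radii $se^{\pm\ell}$, then $G_\Omega(y,y')\ge c\ell$ when $|y-x|,|y'-x|\in[s/4,4s]$. If $\Omega$ contains the disc $B(x,se^\ell)$, this holds for all $y,y'\in B(x,4s)$.
\item[(G3)] For a positive measure $\sigma$, the maximum principle gives
\[
P_y(X\text{ hits }\supp\sigma\text{ before }\partial\Omega)\ge G_\Omega\sigma(y)\big/\max_{\supp\sigma}G_\Omega\sigma .
\]
\end{enumerate}

Let $\phi$ be the zero boundary GFF on $\Omega$. For a harmonic function $u$, let $\psi=\phi+u$, with law $\P^u$. The first passage set $A=A(\psi)$ is the union of $\partial\Omega$ and of the points joined to $\partial\Omega$ by a path on which $\psi\ge0$. The FPS of level $-a$ is $A(\psi+a)$, so we only consider the level $0$.

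A \textit{cluster} is a connected component of $\{\psi\ne0\}$ in $\overline\Omega$. It is a \textit{boundary cluster} if it meets $\partial\Omega$, and an \textit{inner cluster} otherwise. Almost surely the closures of inner clusters avoid $\partial\Omega$, and $A$ is the union of $\partial\Omega$ and the closures of the positive boundary clusters. We write $W\lr E$ if some cluster meets both sets. For a block $W\subset\Omega$, let $S_W$ be the union of $W$ and of the closures of the clusters that meet $W$.

\begin{prop}[\cite{Lu1}; {\cite[Propositions 2.1, 2.4 and 2.5]{ALS2}}]\label{PropKnown}
\ \begin{enumerate}
\item Let $S$ be a random compact set with finitely many components, such that for each open $O$ the event $\{S\subset O\}$ depends only on $\psi|_O$. Given $(S,\psi|_S)$, we have $\psi=\psi_S+\phi^S$. Here $\psi_S$ is the harmonic extension of $\psi|_{S\cup\partial\Omega}$, and $\phi^S$ is a zero boundary GFF on $\Omega\setminus S$.
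\item If $u\ge0$, then $\psi^2/2$ can be realized as the occupation field of a Poisson process of loops and boundary-to-boundary excursions. The clusters of $\psi$ are those of these trajectories, and the boundary clusters are the ones containing an excursion. Given the trajectories, the inner clusters have independent uniform signs.
\end{enumerate}
\end{prop}

We record some consequences. The trajectories contained in $\Omega'\subset\Omega$ form the corresponding process in $\Omega'$, with zero boundary condition on the new boundary. Thus $|\phi|$ and the events $W\lr E$ increase with the domain. They are also increasing functions of a Poisson process, so the Harris inequality applies \cite{Ja}. For $u$ of any sign, (1) shows that outside the closures of the boundary clusters the field is a zero boundary GFF. Hence, given $|\psi|$, the inner clusters have independent uniform signs. Finally, decomposing at the first visit to $S$ shows that the excursions visiting $S$ have intensity $\frac12\EE(H_Su)$.

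\subsection{Hitting estimates}

\begin{lemma}\label{LemCM}
Let $W\subset\Omega$ be a block, $S=S_W$, and $F\ge0$ a function of $S$ and of the field on $S$. For every harmonic $u$,
\[
\E^u[F;\,S\cap\partial\Omega=\emptyset]=\E^0\big[F\,e^{-\EE(H_Su)/2}\big].
\]
\end{lemma}

\begin{proof}
Let $O$ be open with compact closure in $\Omega$, and take $f\in H^1_0(\Omega)$ equal to $u$ on $O$. By the Cameron--Martin formula,
\[
\E^u[F;S\subset O]=\E^0\big[F e^{\EE(\phi,f)-\EE(f)/2};S\subset O\big].
\]
The function $\phi_S$ vanishes outside $S$, and $f$ is harmonic near $S$, so $\EE(\phi_S,f)=0$. Given $(S,\phi|_S)$, the variable $\EE(\phi^S,f)$ is a centred Gaussian of variance $\EE(f)-\EE(H_Su)$. Integrate it out and let $O$ increase to $\Omega$.
\end{proof}

For a vertex $z$, let $C_z$ be the closure of its cluster, and put $\Lambda^z_g=\Lambda_g(C_z)-\Lambda_g(\{z\})$.

\begin{lemma}\label{LemHit}
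Let $u\ge0$, let $g\neq 0$ be a finite positive measure on the vertices of $\Omega$, and let $\rho>0$. Then
\begin{align}
\P^u(\Lambda_g(A)\ge\rho)&\le 3u(g)/\sqrt\rho,\label{EqUp}\\
\E^0\big[|\phi(z)|;\,\Lambda^z_g\ge\rho\big]&\le 3G_\Omega(z,g)/\sqrt\rho,\label{EqUpz}\\
\P^u(A\cap\supp g=\emptyset)&\le\exp\big(-\tfrac12u(g)\,G_\Omega(g,g)^{-1/2}\big).\label{EqLow}
\end{align}
\end{lemma}

\begin{proof}
Compute $\E^u[e^{-t\psi(g)}]$ directly and by conditioning on $A$. This gives
$\E^u[e^{-t\psi_A(g)-t^2\Lambda_g(A)/2}]=e^{-tu(g)}$. Since $\psi_A\ge0$, we get $\E^u[1-e^{-t^2\Lambda_g(A)/2}]\le tu(g)$ for $t>0$, and $t=\rho^{-1/2}$ yields \eqref{EqUp}.

Given $\phi(z)$, and up to a global sign, $C_z\cup\partial\Omega$ is the FPS in $\Omega\setminus\{z\}$ for the harmonic function $|\phi(z)|G_\Omega(z,\cdot)/G_\Omega(z,z)$. So \eqref{EqUpz} follows from \eqref{EqUp}.

If $A$ avoids $\supp g$, then $\psi(g)$ is conditionally a centred Gaussian. The left side of \eqref{EqLow} is therefore at most $2\P^u(\psi(g)<0)$. A standard Gaussian $\xi$ satisfies $\P(|\xi|>s)\le e^{-s/2}$, and the claim follows.
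\end{proof}

\begin{lemma}[Continuity in the boundary condition]\label{LemCont}
Let $W\Subset W'$ be blocks. For large $n$, all $\Omega\supset W'$ and all harmonic $u_1\le u_2$,
\[
\P\big(A(\phi+u_2)\cap W\ne\emptyset,\ A(\phi+u_1)\cap W'=\emptyset\big)\le C\max_{W'}(u_2-u_1).
\]
Moreover, $\capa(S_W)$ is tight under $\P^0$, uniformly in such $n$ and $\Omega$.
\end{lemma}

\begin{proof}
Condition on $A_1=A(\phi+u_1)$ and assume that it avoids $W'$. On $\Omega\setminus A_1$ we have $\phi+u_2\le\phi^{A_1}+u_2-u_1$. So if $A(\phi+u_2)$ meets $W$, then so does the FPS $A'$ of the latter field in $\Omega\setminus A_1$.

Choose $W\Subset W''\Subset W'$. Let $e$ be the equilibrium measure in $\Omega\setminus A_1$ of the vertices of $W''$. Its mass is at most $C$. If $A'$ meets $W$, it contains a path in $W''$ of diameter at least $c$, so $\Lambda_e(A')\ge c$ by \eqref{EqCS2} and (G1). Now apply \eqref{EqUp}.

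For $u_1=0$ and $u_2=\eta$, this bound and Lemma \ref{LemCM} give $\E^0[1-e^{-\eta^2\capa(S_W)/2}]\le C\eta$, which implies tightness.
\end{proof}

\begin{lemma}[Connections and harmonic measure]\label{LemArm}
Let $W\Subset W'$ be blocks. For each $n$ there is a set $Z$ of at most $C$ vertices of $W'$ with the following property. If $r<1/2$, $E^{3r}\subset Q\setminus W'$ and $n\ge n_0(r,W,W')$, then in every $\Omega\supset W'$,
\[
\P^0(W\lr E^r)\le C|\log r|^{1/2}\sum_{z\in Z}P_z(X\text{ hits }E^{3r}\text{ before }\partial\Omega).
\]
The constant $C$ does not depend on $E$ or $r$.
\end{lemma}

\begin{proof}
Cover $W$ by boundedly many discs $B(z,\delta)$, $z\in Z$, with $B(z,5\delta)\subset W'$. We have $z\lr E^r$ if the following three increasing events occur: $B(z,\delta)\lr E^r$; some loop in $B(z,2\delta)$ surrounds $B(z,\delta)$; and $C_z$ leaves $B(z,2\delta)$. The second has probability at least $c$. For the third, apply \eqref{EqLow} in $\Omega\setminus\{z\}$, with $g$ uniform on the vertices of $B(z,4\delta)\setminus B(z,3\delta)$. Its probability given $\phi(z)$ is then at least $1-\exp(-c|\phi(z)|/G_\Omega(z,z))$. By the Harris inequality,
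\[
\E^0\big[|\phi(z)|;\,z\lr E^r\big]\ge c\,\P^0(B(z,\delta)\lr E^r).
\]

To bound the left side, enlarge $\Omega$ to $\Omega^*$ by adding the vertices of $E^{2r}$ and the open edges adjacent to them. Let $e$ be the equilibrium measure of these vertices in $\Omega^*$. Then $G_{\Omega^*}(z,e)$ is at most the hitting probability in the statement. If $z\lr E^r$, then $C_z$ contains a path in $E^{2r}$ of diameter at least $r$. So $\Lambda_e(C_z)\ge c/|\log r|$ by \eqref{EqCS2} and (G1). On the other hand $\Lambda_e(\{z\})\le1/G_{\Omega^*}(z,z)\le C/n$. We conclude by \eqref{EqUpz}.
\end{proof}

\begin{cor}\label{CorCross}
Let $W\Subset W'$ be blocks.
\begin{enumerate}
\item For $x\in Q\setminus W$, we have $\lim_{r\to0}\limsup_n\sup_\Omega\P^0(W\lr B(x,r))=0$.
\item Let $N$ be the number of inner clusters meeting both $W$ and the complement of $W'$. There is $q<1$ such that $\P^u(N\ge L)\le q^L$ for large $n$ and all $\Omega$, $u$ and $L$.
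\end{enumerate}
\end{cor}

\begin{proof}
For (1) we may take $\Omega=Q$. Apply Lemma \ref{LemArm} with $E=\{x\}$ and a neighbourhood of $W$ that avoids $x$. The hitting probabilities are $O(1/|\log r|)$.

For (2), conditioning on the boundary clusters reduces the claim to $u=0$. By (1), $W$ is covered by finitely many discs, each connected to the complement of $W'$ with probability at most $1/2$. The Harris inequality gives $\P^0(N\ge1)\le q<1$ in every $\Omega$. Each cluster counted by $N$ contains a vertex of $W$. Reveal the clusters of these vertices one at a time. After each step the remaining field is a zero boundary GFF in a metric domain, so the bound can be iterated.
\end{proof}

\section{Set-up and locality estimates}\label{SecSetup}

From now on $D$ is an arbitrary non-empty bounded open set with $\overline D\subset Q$, and $\Phi$ is the zero boundary GFF in $D$, extended by zero. After defining approximations of $D$, we show that the region near $\partial D$ has little effect on the field in the bulk and creates no new connections between bulk points.

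\subsection{Approximations of open sets}

A function $f$ on a metric domain is extended by zero and viewed as the distribution $(f,\varphi)=4^{-n}\sum_xf(x)\varphi(x)$, where $x$ ranges over the vertices. For the GFF this is asymptotically equivalent to the interpolation used in \cite{ALS2}.

\begin{defn}\label{DefApprox}
Metric domains $\Dn$, contained in a fixed compact set $Q_0\subset Q$, \emph{approximate} $D$ if every block in $D$ lies in $\Dn$ for large $n$, and the zero boundary fields $\phi_n$ on $\Dn$ converge in law to $\Phi$ in $H^{-2}(Q)$.
\end{defn}

For harmonic functions $u_n$ on $\Dn$, the notation $u_n\to u$ means uniform convergence on compact subsets of $D$. We put
\[
\psi_n=\phi_n+u_n,\qquad A_n=(A(\psi_n)\cap D)\cup\partial D,
\]
and use the Hausdorff distance on compact subsets of $\overline D$. The pairs $(\phi_n,A_n)$ are always tight.

The assumptions of \cite{ALS2} imply both convergence requirements of Definition \ref{DefApprox}, by Corollary 4.5 there. Moreover, every $D$ has an approximation. Indeed, let $D_n\subset D$ be interiors of unions of faces that eventually contain each compact subset of $D$. We have $\Var(\phi_n,\varphi)=\sup_f[2(f,\varphi)-\EE(f)]$. Testing with $f\in C_c^\infty(D)$ shows that the lower limit is at least $\Var(\Phi,\varphi)$. Conversely, cut each face into two triangles. The affine interpolation of the vertex values of $f$ belongs to $H^1_0(D)$ and has energy at most $\EE(f)$, which gives the matching upper bound. Tightness follows from $G_{\Dn}\le G_Q$. The \textit{canonical} approximation uses all closed faces contained in $D$.

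We need the known convergence theorem only in the following case.

\begin{thm}[{\cite[Proposition 4.7]{ALS2}, \cite{ALS1}}]\label{ThmALS}
Let $D$ be the interior of a block and $\Dn=D\cap\widetilde\Z_n^2$. Let the boundary values of $u_n$ be the restriction of a fixed piecewise constant function on $\partial D$, with finitely many pieces. Then $(\phi_n,A_n)$ converges in law to $(\Phi,\A)$, where the continuum FPS $\A$ is a measurable function of $\Phi$.
\end{thm}

\subsection{Locality of the field and of its connections}

Fix an approximation $(\Dn)$. An \textit{exhaustion} is a sequence of blocks $V_0\Subset V_1\Subset\cdots$ whose union contains $D$. The blocks may contain parts of $\partial D$; this will be needed for boundary conditions of both signs. Let $\chi_j$ be a smooth function with values in $[0,1]$, equal to $1$ on $V_j$ and supported in $\Int V_{j+1}$. For $k\ge j+2$ put
\[
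\kappa_n(j,k)=\sup_{x\in V_{j+1}}\big(G_{\Dn}-G_{\Dn\cap\Int V_k}\big)(x,x).
\]
This difference of Green's functions is the mass of the paths that leave $\Int V_k$, so it decreases when $\Dn$ is replaced by a subdomain. Constants $C_j$ may depend on $V_0,\dots,V_{j+2}$, but not on $k$.

\begin{lemma}\label{LemTV}
For each $j$, we have $\lim_k\limsup_n\kappa_n(j,k)=0$.

Moreover, let $\Omega'\subset\Omega\subset\Dn$ coincide in $\Int V_k$. Let $u,u'$ be harmonic on $\Omega,\Omega'$, with the same boundary values in $V_{j+1}$. Couple the corresponding fields $\psi,\psi'$ by the Markov property. Then the total variation distance between the laws of $\psi'+\chi_j(\psi-\psi')$ and $\psi'$ is at most
\[
C_j\Big(\kappa_n(j,k)^{1/2}+\sup_{V_{j+1}}|u-u'|\Big).
\]
In particular this bounds the distance between the laws of $\psi|_{V_j}$ and $\psi'|_{V_j}$.
\end{lemma}

\begin{proof}
The kernel $G_{\Dn}-G_{\Dn\cap\Int V_k}$, extended by zero, is non-negative, and it is subharmonic in each variable on $\Int V_k$. Let $U$ be the interior of a block in $D\cap V_k$, and let $\phi_n^U$ and $\Phi^U$ be the zero boundary fields on $U$. The mean value inequality in both variables gives, for large $n$,
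\[
\kappa_n(j,k)\le C_j\big(\Var(\phi_n,1)-\Var(\phi^U_n,1)\big).
\]
The right side tends to $C_j(\Var(\Phi,1)-\Var(\Phi^U,1))$, which vanishes as $U$ increases to $D$.

The function $h=\psi-\psi'$ is harmonic in $\Omega'$ and independent of $\psi'$, and $\chi_jh\in H^1_0(\Omega')$. By \eqref{EqCut},
\begin{equation}\label{EqShift}
\E[\EE(\chi_jh)]\le C_j\Big(\kappa_n(j,k)+\sup_{V_{j+1}}|u-u'|^2\Big).
\end{equation}
Shifting a GFF by $f\in H_0^1(\Omega')$ changes its law by at most $\EE(f)^{1/2}$ in total variation.
\end{proof}

For points $x,y\in\overline\Omega\cap V_k$ where $\psi\neq0$, write $x\sim_ky$ if they are joined by a path in $V_k\cap\{\psi\ne0\}$, or if both are joined to $\partial\Omega$ by such paths. Define $\sim_\infty$ in the same way without the restriction to $V_k$. Let $\mathcal G_k$ be the event that $\sim_k$ and $\sim_\infty$ coincide on $V_0$.

\begin{lemma}\label{LemDetour}
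Fix $b\geq0$. Then $\lim_k\limsup_n\sup\P^u(\mathcal G_k^c)=0$. The supremum is over all $\Omega\subset\Dn$ and all harmonic $u$ of constant sign that satisfy $|u|\le b$ and vanish on $\partial\Omega\setminus V_0$.
\end{lemma}

\begin{proof}
By symmetry assume $u\ge0$, and use the trajectories of Proposition \ref{PropKnown}. Those contained in $\Int V_k$ define a field $\psi'$ on $\Omega'=\Omega\cap\Int V_k$, with mean $u'$, such that $|\psi'|\le|\psi|$. For fixed $j\ge1$, we write $o(1)$ for quantities that vanish uniformly in $(\Omega,u)$ as $n\to\infty$ and then $k\to\infty$.

\textit{Step 1: long trajectories are unlikely.} Put $I=\Omega\cap V_j$ and $O=\Omega\setminus\Int V_k$. Let $\mathcal L_{j,k}$ be the event that no trajectory meets both $I$ and $O$. Since harmonic extension minimizes the energy, \eqref{EqShift} gives
\[
\tau:=\tr(H_IH_O)=\E[\EE(H_IH_O\phi)]\le\E[\EE(\chi_jH_O\phi)]\le C_j\kappa_n(j,k).
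\]
Sort the loops meeting $I$ and $O$ by their number $m$ of round trips between these sets. Their intensity is $\frac12\sum_m\frac1m\tr((H_IH_O)^m)$; see \cite{LJ}. The eigenvalues of $H_IH_O$ are non-negative, so this is at most $\frac12\sum_m\tau^m/m$.

The function $v=(1-\chi_0)u$ belongs to $H^1_0(\Omega)$. It satisfies $H_Iv=v$, and $\EE(v)\le Cb^2$ by \eqref{EqCut}. The excursions visiting $O$ therefore have intensity $\frac12\EE(H_OH_Iv)\le Cb^2\tau$. Hence $\P(\mathcal L_{j,k}^c)=o(1)$. Also $u-u'=H_Ov$ on $\Omega'$. By \eqref{EqCS1} and Lemma \ref{LemTV}, the laws of $\psi|_{V_j}$ and $\psi'|_{V_j}$ are at total variation distance $o(1)$.

\textit{Step 2: few classes matter.} Let $j\ge4$. Let $p_1,\dots,p_m$ be the classes of $\sim_j$ that meet both $V_0$ and the complement of $V_1$. Each contains a path in $V_2$ between these sets, and at most one meets $\partial\Omega$. On $\mathcal L_{2,j}$, such a path in any other class is covered by loops contained in $\Int V_j$. That class then contains a crossing cluster of these loops. By Corollary \ref{CorCross},
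\[
\P(m>L)\le\P(\mathcal L_{2,j}^c)+q^L.
\]
If $\mathcal G_k$ fails, two of the $p_i$ are related by $\sim_\infty$ but not by $\sim_k$.

\textit{Step 3: signs count connections.} Let $\sigma_i$ be the sign of $\psi$ on $p_i$, and put
\[
Y(\psi)=\one_{m\le L}\sum_{i<i'}\sigma_i\sigma_{i'}.
\]
This depends only on $\psi|_{V_j}$, so $\E[Y(\psi)]-\E[Y(\psi')]=o(1)$. Given $|\psi|$, the mean of $\sigma_i\sigma_{i'}$ is the indicator of $p_i\sim_\infty p_{i'}$, and the same holds for $\psi'$. On $\mathcal L_{j,k}$ we have $|\psi|=|\psi'|$ on $V_j$, so the two fields have the same classes $p_i$. Classes that are connected for $\psi'$ are related by $\sim_k$ for $\psi$. Therefore
\[
\P(\mathcal G_k^c,\ m\le L,\ \mathcal L_{j,k})\le\E[Y(\psi)]-\E[Y(\psi')]+L^2\,\P(\mathcal L^c_{j,k})=o(1).
\]
Thus $\P(\mathcal G_k^c)\le\P(\mathcal L_{2,j}^c)+q^L+o(1)$. Take $j$ and $L$ large.
\end{proof}

\section{Convergence of first passage sets}\label{SecConv}

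We first treat the open sets in which attachment to the boundary can be read from the field in the bulk. We then deal with arbitrary open sets by reflection.

\subsection{Arbitrary boundary conditions}

\begin{defn}
The set $D$ is \emph{sticky} if, for the canonical approximation and some block $W\subset D$,
\[
\lim_{r\to0}\limsup_{n\to\infty}\P^0\big(W\lr(\partial D)^r\big)>0.
\]
\end{defn}

\begin{thm}\label{ThmProb}
For a bounded open set $D$ the following are equivalent.
\begin{enumerate}
\item $D$ is not sticky.
\item For every harmonic function $u$ on $D$ there is a measurable function $\A^u$ of $\Phi$ such that $(\phi_n,A_n)$ converges in law to $(\Phi,\A^u)$, for every approximation of $D$ and all $u_n\to u$.
\item For every approximation of $D$ and all $u_n\to0$, the sets $A_n$ converge in probability to $\partial D$.
\end{enumerate}
In this case $A_n\to\A^u$ in probability in any coupling where $\phi_n\to\Phi$ in probability.
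\end{thm}

In the setting of \cite[Proposition 4.7]{ALS2}, the set $\A^u$ is the FPS of \cite{ALS1}, by uniqueness of limits.

\begin{proof}
Take an exhaustion by blocks in $D$ and put $U_l=\Int V_l$. Let
\[
\pi(j,k)=\limsup_n\P^0(V_j\lr\partial V_k).
\]
The event depends only on the field in $V_k$. Comparing $\Dn$ with $U_l$ by Lemma \ref{LemTV}, and letting $l\to\infty$, we see that $\pi(j,k)$ is the same for all approximations. Condition (1) says that $\pi(j,k)\to0$ as $k\to\infty$, for each $j$.

\textit{(1) implies (2).} For a closed disc $\overline B(x,\delta)\subset V_j$ with $\delta\le1$, put $\Xi(A)=d(x,A)\wedge\delta$. Countably many such functions determine a compact set between $\partial D$ and $\overline D$. It therefore suffices to show that in all subsequential limits $(\Phi,\A)$, the variable $\Xi(\A)$ is one and the same function of $\Phi$.

Fix $\eps>0$ and choose $k$ with $\pi(j,k)<\eps$. Let $\Xi_k(\psi)$ be the value of $\Xi$ on the FPS of $\psi|_{\overline{U_k}}$. It can differ from $\Xi(A(\psi))$ only if an inner cluster joins $V_j$ to $\partial V_k$. Inner clusters are the clusters of a zero boundary GFF in a subdomain. So for large $n$,
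\begin{equation}\label{EqLocal}
\P\big(\Xi(A(\psi))\ne\Xi_k(\psi)\big)\le\eps
\end{equation}
in every $\Omega$ with $V_k\subset\Omega\subset\Dn$, whatever the boundary condition.

Let $U=U_l$ with $l$ large. Let $u'$ be harmonic in $U$, with piecewise constant boundary values within $1/l$ of $u$, and let $u'_n$ be its metric graph version. Put
\[
\psi'_n=\phi^U_n+u_n',\qquad\psi^\sharp_n=\psi'_n+\chi_k(\psi_n-\psi'_n).
\]
By Lemma \ref{LemTV} we can fix $l$ so that, for large $n$, these two fields are within $\eps$ in total variation. By Theorem \ref{ThmALS} there is a continuous function $\Theta$ of finitely many pairings with $C_c^\infty(U)$, with values in $[0,1]$, such that $\E|\Xi(A(\psi'_n))-\Theta(\psi'_n)|\le\eps$ for large $n$. Apply \eqref{EqLocal} in $U$, replace $\psi'_n$ by $\psi_n^\sharp$, and apply \eqref{EqLocal} in $\Dn$. Since $\psi^\sharp_n=\psi_n$ on $V_k$, we obtain
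\[
\E\big|\Xi(A_n)-\Theta(\psi_n^\sharp)\big|\le4\eps.
\]
The Gaussian pair $(\phi_n,\phi^U_n)$ converges in law to $(\Phi,\Phi^U)$, where the zero boundary part $\Phi^U$ is a function of $\Phi$. So $\Xi(\A)$ is within $4\eps$ in $L^1$ of
\[
\Theta\big(\chi_k(\Phi+u)+(1-\chi_k)(\Phi^U+u')\big),
\]
which is a function of $\Phi$. The same $k$, $l$ and $\Theta$ can be used for any two given sequences $(\Dn,u_n)$. This proves (2). The convergence in probability follows from (2) by \cite[Lemma 4.10]{ALS2}.

\textit{(2) implies (3).} Taking $u_n=0$ shows that $\A^0=\partial D$.

\textit{(3) implies (1).} Suppose that $\pi(j,k)>2c$ for all $k>j$. Choose $n_k$ increasing so fast that $V_k\subset\widetilde D_{n_k}$ and $\kappa_{n_k}(i,k)\to0$ for each $i$. We may also require that $\phi_{n_k}$ has a positive path from $V_j$ to $\partial V_k$ with probability at least $c$. Let $h_k$ be the harmonic extension to $U_k$ of the values of $\phi_{n_k}$ on its boundary. By the mean value inequality, $h_k\to0$ locally uniformly, in probability.

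Given $h_k$, the field in $U_k$ is a GFF with mean $h_k$. On an event of probability at least $c/2$, its FPS meets $V_j$ with conditional probability at least $c/2$. We can thus select deterministic values $u_{n_k}$ of $h_k$ that tend to $0$ and have this property. Use the domains $U_k$ for the indices $n_k$, and the canonical approximation with $u_n=0$ for the other indices. This contradicts (3).
\end{proof}

\subsection{Arbitrary open sets}

\begin{thm}\label{ThmLaw}
Let $(\Dn)$ approximate a bounded open set $D$. Assume one of the following.
\begin{enumerate}
\item[(a)] $u_n=f$ on $\partial\Dn$, where $f:Q\to\R$ is bounded and its discontinuities on $\partial D$ have zero harmonic measure from every point of $D$.
\item[(b)] $u_n\ge0$ and $u_n\to u$.
\end{enumerate}
Then $(\phi_n,A_n)$ converges in law to a pair $(\Phi,\A)$. Its law depends only on $(D,f)$ in case (a), and only on $(D,u)$ in case (b).
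\end{thm}

When $u_n$ is a constant $a>0$, we denote the limit by $\A_{-a}$.

The proof uses the next lemma, which expresses the probability that the FPS avoids a set through the field in the bulk. Fix an exhaustion, a block $K\subset V_0\cap D$ and $b\ge0$. Consider pairs $(\Omega,u)$ with $K\subset\Omega\subset\Dn$, of one of two types.
\begin{itemize}
\item \textit{Type I:} $u\le b$, and the boundary points where $u>0$ lie in $V_0$.
\item \textit{Type II:} $u\ge-b$, the boundary points where $u<0$ lie in $V_0$, and those where $u>0$ lie outside $V_1$.
\end{itemize}

\begin{lemma}[Reflection]\label{LemRefl}
For each $\eps>0$ there are $k$ and $L$ such that the following holds for large $n$. Let $(\Omega,u)$ be of type I or II, and let $F$ be a function of $\psi|_{V_0}$ with $|F|\le1$. Then
\[
\big|\E^u[F;\,A\cap K=\emptyset]-\E^u[\widehat F]\big|\le\eps
\]
for a function $\widehat F$ of $\psi|_{V_k}$ with $|\widehat F|\le2^L$. This function depends on $(\Omega,u)$ only through the type and $\Omega\cap V_{k+1}$.
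\end{lemma}

\begin{proof}
For type I, condition on the negative boundary clusters. Lemma \ref{LemDetour} applies to the remaining field. On its event $\mathcal G_k$, the set $A$ meets $K$ if and only if a positive path in $V_k$ joins $K$ to $\partial\Omega$. Let $\widehat F$ be $F$ times the indicator that there is no such path.

For type II, Lemma \ref{LemDetour} applies conditionally on $A$ to the field in $\Omega\setminus A$. Let $\mathcal G_k$ refer to this field. Let $\mathcal C$ be the family of inner clusters that meet $K$ and the complement of $V_1$. By Corollary \ref{CorCross}, $\P(|\mathcal C|>L)\le q^L$. For $J\subset\mathcal C$, let $\psi^J$ be $\psi$ with its sign reversed on the members of $J$.

The objects $A$, $\mathcal C$ and $\mathcal G_k$ are determined by $|\psi|$. Given $|\psi|$, all sign patterns on $\mathcal C$ are equally likely. Hence
\begin{equation}\label{EqRefl}
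\E^u\big[F;\ A\cap K=\emptyset,\ \mathcal G_k,\ |\mathcal C|\le L\big]
=\E^u\Big[\sum_{J\subset\mathcal C}F(\psi^J);\ \mathcal N,\ \mathcal G_k,\ |\mathcal C|\le L\Big],
\end{equation}
where $\mathcal N$ is the event that $A\cap K=\emptyset$ and all members of $\mathcal C$ are negative. The positive boundary points lie outside $V_1$. So $\mathcal N$ just says that no positive path from $K$ leaves $V_1$, and it is determined by $\psi|_{V_2}$.

Let $\mathcal C_k$ be the family of components of $\{\psi<0\}\cap V_k$ that meet $K$ and the complement of $V_1$, but not $\partial\Omega$. On $\mathcal N\cap\mathcal G_k$, inclusion defines a bijection from $\mathcal C_k$ to $\mathcal C$, and corresponding sets have the same trace on $V_0$. Put
\[
\widehat F=\one_{\mathcal N}\,\one_{|\mathcal C_k|\le L}\sum_{J\subset\mathcal C_k}F(\psi^J).
\]
By \eqref{EqRefl} the error is at most $q^L+(1+2^L)\P(\mathcal G_k^c)$. Choose first $L$ and then $k$.
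\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmLaw}]
Let $(W_l)$ be an exhaustion by blocks in $D$, and put $U_l=\Int W_l$. The sets $U_l$ are not sticky, by Theorem \ref{ThmThick} below, whose proof uses only Section \ref{SecMetric}. In case (a), assume first that $f$ is Lipschitz and \textit{separated}, meaning that $\{f>0\}$ and $\{f<0\}$ are at positive distance.

Let $\psi_n^l$ be the GFF on $U_l$ with boundary values $f$ in case (a), and $u_n$ in case (b). Let $K\subset D$ be a block, and let $F$ be a continuous function of finitely many pairings with $C_c^\infty(D)$, with values in $[0,1]$. We claim that
\begin{equation}\label{EqCauchy}
\lim_{l\to\infty}\limsup_{n\to\infty}\Big|\E[F(\psi_n);A_n\cap K=\emptyset]-\E[F(\psi^l_n);A(\psi^l_n)\cap K=\emptyset]\Big|=0.
\end{equation}
After dropping the first few blocks, we may assume that $W_0$ contains $K$ and the supports of the test functions.

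\textit{The claim in case (b).} Take $V_j=W_j$. Both pairs are of type II, and they have the same harmonic function. Apply Lemma \ref{LemRefl} to each. By Lemma \ref{LemTV}, the difference of the two expectations of $\widehat F$ vanishes as $n\to\infty$ and then $l\to\infty$.

\textit{The claim in case (a).} We shrink the domain in two stages, first where $f$ is positive and then where it is negative. Choose a block $T$ and blocks $T_0^\pm\Subset T_1^\pm\Subset\cdots$ with
\[
Q_0\cap\{\pm f>0\}\subset T_0^\pm,\qquad T_j^-\Subset T,\qquad T_j^+\cap T=\emptyset.
\]
Let $\Omega_n^l=\Dn\cap(U_l\cup\Int T)$, with boundary values $f$. For the exhaustion $V_j=W_j\cup T_j^-$, the domains $\Dn\supset\Omega^l_n$ are of type II and coincide on $V_{l-1}$. For the exhaustion $V_j=W_j\cup T_j^+$, the domains $\Omega^l_n\supset U_l$ are of type I and coincide on $V_{l-1}$.

Let $\Omega\supset\Omega'$ be either of these pairs, and let $v,v'$ be the harmonic extensions of $f$. Then $v-v'=H_{\Omega\setminus\Omega'}(v-f)$ on $\Omega'$, and $\EE(v-f)\le\EE(f)\le C$. By \eqref{EqCS1},
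\begin{equation}\label{EqMeans}
\sup_{V_{k+1}}|v-v'|^2\le C\kappa_n(k,l-1).
\end{equation}
So Lemmas \ref{LemRefl} and \ref{LemTV} apply at each stage, and \eqref{EqCauchy} follows.

\textit{Identification of the limit.} By Theorem \ref{ThmProb}, for fixed $l$ the field $\psi^l_n$ and its FPS converge jointly in law. The limit depends only on $U_l$ and on $f$ or $u$. Let $(\Psi,\A)$ and $(\Psi^*,\A^*)$ be two subsequential limits of $(\psi_n,A_n)$, possibly for different approximations. Avoiding a block is an open condition, and avoiding its interior is a closed one. Take blocks $K\Subset K''\Subset K'$ in $D$. The portmanteau theorem, with \eqref{EqCauchy} applied to $K'$ and $K''$, gives
\[
\E[F(\Psi);\A\cap K'=\emptyset]\le\E[F(\Psi^*);\A^*\cap K=\emptyset].
\]
Let $K'$ decrease to $K$, and then exchange the two limits. The expectations agree for all $F$ and $K$, and they determine the joint law.

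\textit{General $f$.} The Lipschitz functions $f_m(x)=\sup_y(f(y)-m|x-y|)$ decrease to $f$ at its continuity points. The functions $f_m^+-(f_m+1/m)^-$ are Lipschitz and separated, and lie between $f_m$ and $f_m+1/m$. Do the same from below. We obtain separated Lipschitz functions $\underline f\le f\le\overline f$ whose harmonic extensions to $D$ are as close as we wish on a given compact set.

By \eqref{EqMeans} and the convergence of discrete harmonic functions in $U_l$, the harmonic extensions of $\underline f$ and $\overline f$ to $\Dn$ converge to their extensions to $D$. The three FPS built from the same $\phi_n$ are nested. Cover $\{x\in D:d(x,\partial D)\ge\eps\}$ by finitely many small squares and apply Lemma \ref{LemCont} to each. For a suitable choice of $\underline f,\overline f$ and all large $n$, the sets $A_n$ for $f$ and for $\underline f$ are then within distance $\eps$ with probability at least $1-\eps$. The result for $f$ follows.
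\end{proof}

\begin{rem}
The limit has the Markov property expected of an FPS. Along a sequence with $A_n\to\A$, the Green's function of $U_l\setminus A_n$ converges to that of $U_l\setminus\A$, by \cite[Lemma 4.2]{ALS2}. It differs from the Green's function of $\Dn\setminus A(\psi_n)$ by at most $G_{\Dn}-G_{U_l}$. So the argument of \cite[Lemma 4.9]{ALS2} applies, and $\A$ is a local set. In case (b), $\Phi+u$ is the sum of a positive measure on $\A$ and a conditionally independent zero boundary GFF in $D\setminus\A$.
\end{rem}

\section{The threshold \texorpdfstring{$2/3$}{2/3}}\label{SecThreshold}

We now give a geometric condition under which Theorem \ref{ThmProb} applies, and show that its exponent cannot be improved.

\begin{defn}\label{DefPerfect}
A compact set $E\subset\C$ is \emph{$\alpha$-perfect} if there is $C_E$ such that, for all $x\in E$ and $t\ge C_E$, some $x'\in E$ satisfies
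$e^{-t-C_Et^\alpha}\le|x'-x|\le e^{-t}$.
\end{defn}

\subsection{Boundaries that clusters do not reach}

\begin{thm}\label{ThmThick}
Suppose that $\partial D$ is covered by countably many compact subsets of $\C\setminus D$, each of which is a point or is $2/3$-perfect. Then $D$ is not sticky.
\end{thm}

A connected compact set with more than one point is $0$-perfect. So the theorem applies whenever $\C\setminus D$ has countably many components. It also applies whenever $\partial D$ is uniformly perfect. The core of the proof is the following estimate.

\begin{lemma}\label{LemAvoid}
Let $E\subset Q$ be $2/3$-perfect, and let $W'$ be a block disjoint from $E$. Let $\Omega$ be $Q$ minus the closed faces that meet $E$. There is $c>0$ such that for every constant $\theta>0$, all small $r$, all $n\ge n_0(r)$ and every path $\gamma$ in $\Omega$ from $W'$ to $E^{3r}$,
\[
\P^\theta(A\cap\gamma=\emptyset)\le|\log r|^{-c\theta}.
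\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{ThmThick}]
Let $W\Subset W'\subset D$ be blocks, and let $E$ be a member of the cover. We claim that
\begin{equation}\label{EqMiss}
\lim_{r\to0}\limsup_n\P^0(W\lr E^r)=0
\end{equation}
for the canonical approximation. We may enlarge $Q$ so that it contains $E$. If $E$ is a point, use Corollary \ref{CorCross}. Otherwise, by monotonicity, we may work in the domain $\Omega$ of Lemma \ref{LemAvoid}. By Lemma \ref{LemCM},
\[
\E^0\big[e^{-\theta^2\capa(S_{W'})/2};\,W\lr E^r\big]=\P^\theta(A\cap W'=\emptyset,\ W\lr E^r).
\]
Condition on $A$ and apply Lemma \ref{LemArm} in $\Omega\setminus A$. By Fubini's theorem and Lemma \ref{LemAvoid}, the right side is at most $C|\log r|^{1/2-c\theta}$. Fix $\theta$ with $c\theta>1/2$. As $\capa(S_{W'})$ is tight by Lemma \ref{LemCont}, we get \eqref{EqMiss}.

By \eqref{EqMiss}, every subsequential Hausdorff limit of $S_W$ almost surely avoids each member of the cover, and hence avoids $\partial D$. If $D$ were sticky, some such limit would meet $\partial D$ with positive probability.
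\end{proof}

\begin{proof}[Proof of Lemma \ref{LemAvoid}]
We first show that for $x'\in E$ and large $t$ there is a probability measure $\sigma$ on $E\cap\overline B(x',e^{-t})$ with
\begin{equation}\label{EqFrost}
\int\log\frac{e^{-t}}{|y-y'|}\,\sigma(dy')\le Ct^{2/3}\qquad\text{for all }y.
\end{equation}
Put $s_0=t$ and $s_{m+1}=s_m+2C_Es_m^{2/3}\le2s_m$. Each disc of radius $e^{-s_m}$ centred on $E$ contains two discs of radius $e^{-s_{m+1}}$, centred on $E$ and more than $2e^{-s_{m+1}}$ apart. Split the mass equally at each step. The limit satisfies $\sigma(B(y,e^{-s_m}))\le2^{-m}$. So the integral is at most $\sum_m2^{-m}(s_{m+1}-s_m)\le Ct^{2/3}$.

Let $x\in E$ be within $3r$ of the endpoint of $\gamma$. For a large constant $b$, put
\[
t_i=(bi)^3,\qquad\ell_i=t_{i+1}-t_i,\qquad R_i=\{e^{-t_{i+1}}<|y-x|<e^{-t_i}\}.
\]
We choose $b$ so that $C_Et_{i+1}^{2/3}\le\ell_i/4$ for all $i\ge1$ and $E^{e^{-t_1}}\subset Q\setminus W'$. Then $\gamma$ crosses $R_i$ for $1\le i\le c|\log r|^{1/3}$.

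Consider the trajectories of Proposition \ref{PropKnown} contained in $R_i$. They are independent for different $i$. They generate the FPS in $\Omega\cap R_i$ for the harmonic function $\theta v_i$, where $v_i(y)$ is the probability that $X$ hits $\partial\Omega$ before leaving $R_i$. Inside $R_i$, this FPS is contained in $A$.

Definition \ref{DefPerfect} provides $x'\in E$ such that $s=|x'-x|$ lies in $[e^{-t_i-3\ell_i/4},e^{-t_i-\ell_i/2}]$. Thus $R_i$ contains the annulus of radii $se^{\pm\ell_i/4}$ and lies in $B(x,se^{\ell_i})$. Take $\sigma$ from \eqref{EqFrost} with $e^{-t}=s/2$, and move its mass to the nearest vertices, which lie outside $\Omega$. By (G1), $G_{R_i}\sigma\le C\ell_i$ on the support. By (G2), $G_{R_i}\sigma\ge c\ell_i$ on $\{s\le|y-x|\le2s\}$. So $v_i\ge c$ on this last annulus, by (G3).

The path $\gamma$ crosses that annulus. By (G1), its vertices there carry a probability measure $g_i$ with $G_{\Omega\cap R_i}(g_i,g_i)\le C\ell_i$. By \eqref{EqLow} and independence,
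\[
\P^\theta(A\cap\gamma=\emptyset)\le\exp\Big(-c\theta\sum_{i\le c|\log r|^{1/3}}\ell_i^{-1/2}\Big).
\]
Since $\ell_i\le7b^3i^2$, the sum is at least $c\log|\log r|$ for small $r$.
\end{proof}

\subsection{A first passage set that the field does not determine}

\begin{thm}\label{ThmCantor}
For every $\alpha>2/3$ there is an $\alpha$-perfect Cantor set $E$ such that $D=(-4,4)^2\setminus E$ has the following properties.
\begin{enumerate}
\item For every $a>0$, the limit $\A_{-a}$ of Theorem \ref{ThmLaw} is not a measurable function of $\Phi$.
\item There are an approximation of $D$ and harmonic functions $u_n\to0$ with $|u_n|\le1$ such that $A_n$ does not converge in law to $\partial D$.
\end{enumerate}
\end{thm}

Fix $\beta>2$ with $\beta/(\beta+1)\le\alpha$. Let $\ell_j$ be the smallest power of two that is at least $(j+j_0)^\beta$. We take $j_0$ so large that $\ell_{j+1}\le2\ell_j$ and that $\ell_1$ exceeds the absolute constants required below. Put $n_j=\ell_1+\dots+\ell_j$ and $r_j=2^{-n_j}$. Start from $E_0=[0,1]^2$, obtain $E_j$ by replacing each square of $E_{j-1}$ with its four corner squares of side $r_j$, and let $E=\bigcap_jE_j$.

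For each $j$, every point of $E$ has another one at a distance in $[r_j/2,2r_j]$. Since $\ell_{j+1}\le Cn_j^{\beta/(\beta+1)}$, the set $E$ is $\alpha$-perfect.

For $n=n_k$ let $\Omega=\Dn=(-4,4)^2\setminus E_k$, so that the squares of $E_k$ are faces of the lattice. For the other $n$ use the canonical approximation. By Section \ref{SecSetup}, this approximates $D$. Let $g$ give each vertex of $\Omega$ a mass equal to its number of neighbours in $E_k$. For a cluster, or its closure, $\Gamma$, define the \textit{flux}
\[
M(\Gamma)=\int_\Gamma|\psi|\,dg .
\]
Put $W=[2,3]^2$ and $W'=[3/2,7/2]^2$. The next lemma says that macroscopic clusters reach the last edges before $E_k$.

\begin{lemma}\label{LemFlux}
There is $c_0>0$ such that for large $k$, with $\P^0$-probability at least $c_0$, some cluster meeting $W$ has flux at least $c_0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{ThmCantor}]
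(1) Consider the event that $A\cap W'=\emptyset$ and that some positive cluster $\Gamma$ meeting $W$ has $M(\Gamma)\ge c_0$. By Lemmas \ref{LemFlux} and \ref{LemCM}, the symmetry of $\phi$ and the tightness of $\capa(S_{W'})$, its $\P^a$-probability is bounded below.

Keep the field at the vertices, and resample the Brownian bridges on the edges that end on $E_k$. The new field has the same law and defines the same distribution on $Q$. Let $A_n^*$ be its FPS. A bridge from $\psi(x)>0$ to $a$ stays positive with probability $1-e^{-2a\psi(x)}$. So on the event above, $\Gamma$ becomes attached to the boundary with probability $1-e^{-2aM(\Gamma)}\ge1-e^{-2ac_0}$.

Take a subsequential limit $(\Phi,\A,\A^*)$ of $(\phi_n,A_n,A^*_n)$. Both $(\Phi,\A)$ and $(\Phi,\A^*)$ have the law of $(\Phi,\A_{-a})$. With positive probability, $\A$ avoids $\Int W'$ while $\A^*$ meets $W$. This is impossible if $\A_{-a}$ is a function of $\Phi$.

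(2) Let $u_n$ vanish on the outer boundary and take independent uniform values $\pm1$ on the squares of $E_k$. Seen from a point $y$ of a fixed compact subset of $D$, each square has harmonic measure at most $C/n$, so $\E[u_n(y)^2]\le C/n$. Bounded harmonic functions are locally equicontinuous. We can therefore fix the signs so that $u_n\to0$.

At a vertex $x$ adjacent to $E_k$, we have $|u_n(x)|\ge1/2$ for large $k$, by recurrence of the planar walk. If $S_W$ contains such a vertex, then $\EE(H_{S_W}u_n)\ge u_n(x)^2\ge1/4$. By Lemmas \ref{LemCM} and \ref{LemFlux}, a boundary cluster meets $W$ with $\P^{u_n}$-probability at least $(1-e^{-1/8})c_0$. After replacing $u_n$ by $-u_n$ if necessary, $A_n$ meets $W$ with at least half this probability. For the indices other than $n_k$, take $u_n=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemFlux}]
We use the second moment method. Write $G=G_\Omega$ and $w=Gg$. At the vertices, $w$ is the harmonic measure of $E_k$, so $0\le w\le1$. Let $z\in W$ be a vertex and put $M=M(C_z)$. Given $C_z$ and the field on it, $\phi(g)$ has mean $\operatorname{sign}(\phi(z))M$ and variance $G_{\Omega\setminus C_z}(g,g)$. Comparing with the law of $\phi(g)$ given $\phi(z)$, we get
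\begin{equation}\label{EqMoments}
\E^0[|\phi(z)|M]=w(z),\qquad
\E^0[|\phi(z)|M^2]=\frac{w(z)^2\,\E^0|\phi(z)|^3}{G(z,z)^2}+\E^0[|\phi(z)|\Lambda^z_g].
\end{equation}
The fraction is bounded. The main task is to bound the last term.

\textit{A tree of discs.} To each square of $E_j$, $1\le j\le k$, attach the closed disc $B$ of radius $\rho=2^\ell r_j$ around its lower left corner, with $\ell=\ell_j/2$. When $j=k$, attach one such disc for every power of two $\ell\in[\ell_1/2,\ell_k/2]$. We call $\ell$ the \textit{rank} of $B$. The discs with given $j$ and $\ell$ form a \textit{generation}. The generations are nested. Each disc contains at most four discs of the next generation, whose rank is within a factor two of its own. Because $\beta>2$,
\begin{equation}\label{EqSum}
\sum_{\text{generations}}\ell^{-1/2}\le C\qquad\text{uniformly in }k.
\end{equation}
Let $\widehat B$ be the concentric open disc of radius $2^{\ell/2}\rho\le r_{j-1}/4$. Within a generation the discs $\widehat B$ are disjoint. The annulus of radii $2^{\pm\ell/2}\rho$ meets neither $E_k$ nor the support of $g$. Let $g_B$ be the uniform probability measure on the vertices between the radii $\rho$ and $2\rho$. Let $R_B$ be the part of $\Omega\cap B$ outside the interiors of the discs of the next generation. Define $R_*$ similarly as the part of $\Omega$ outside the first generation. We claim that
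\begin{gather}
\Lambda_g(R_*)\le C,\qquad\Lambda_g(R_B)\le C/\ell,\label{EqA}\\
\E^0\big[|\phi(z)|;\,C_z\cap B\ne\emptyset\big]\le C\ell^{-1/2}G(z,g_B),\label{EqB}\\
\sum_{B\text{ in one generation}}G(z,g_B)\le C\ell.\label{EqC}
\end{gather}

\textit{Proof of \eqref{EqA}.} If $\chi=1$ on a set $R$, then $\Lambda_g(R)\le\EE(\chi w)\le\EE(\chi)+\int\chi^2\,dg$ by \eqref{EqCut}. For $R_B$, let $\chi$ fall from $1$ to $0$, linearly in the logarithm of the radius, across the outer half of the annulus of $B$ and across the inner halves of the annuli of the next discs. Then $\EE(\chi)\le C/\ell$. The integral $\int\chi^2dg$ vanishes, except in the last generation, where it equals $8$ and the rank is the constant $\ell_1/2$. The set $R_*$ is treated in the same way.

\textit{Proof of \eqref{EqB}.} By (G2), $G_{\Omega\setminus\{z\}}(g_B,g_B)\ge c\ell$. If $C_z$ meets $B$, it joins the radii $\rho$ and $8\rho$. From the support of $g_B$, the process $X$ then hits $C_z$ before reaching the radius $8\rho$ with probability at least $c$, since it may make a circuit. With (G1) this gives $G_{\Omega\setminus C_z}(g_B,g_B)\le C$. These constants are absolute, so $\Lambda^z_{g_B}\ge c\ell/2$ by the choice of $j_0$. Apply \eqref{EqUpz}.

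\textit{Proof of \eqref{EqC}.} Let $\sigma$ be uniform on the lower left corners of the squares of $E_k$ inside $B$. For $j\leq m\leq k$, a square of $E_m$ has $\sigma$-mass at most $4^{j-m}$, and $n_m-n_j\le2^{m-j+2}\ell$. By (G1), on the support of $\sigma$,
\[
G_{\widehat B}\sigma\le C\sum_{m=j}^k4^{j-m}(\ell+n_m-n_j)\le C\ell.
\]
By (G2), $G_{\widehat B}\sigma\ge c\ell$ on the support of $g_B$. By (G3), from there $X$ hits $E_k$ before leaving $\widehat B$ with probability at least $c$. Each time $X$ reaches the support of some $g_B$ in the generation, follow it until it leaves $\widehat B$. Such a visit contributes at most $\max G_{\widehat B}g_B\le C\ell$ to the sum, and the expected number of visits is at most $1/c$. This proves \eqref{EqC}. The same hitting estimate in the first generation shows that $w\ge c$ on $W$.

\textit{Conclusion.} By subadditivity and \eqref{EqA},
\[
\Lambda^z_g\le(\Lambda^z_g\wedge C)+\sum_B\frac C\ell\,\one_{C_z\cap B\ne\emptyset}.
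\]
Integrating \eqref{EqUpz} over $\rho\in(0,C)$ gives $\E^0[|\phi(z)|(\Lambda^z_g\wedge C)]\le C$. By \eqref{EqB} and \eqref{EqC}, a generation of rank $\ell$ contributes at most $C\ell^{-1}\ell^{-1/2}\ell=C\ell^{-1/2}$. So \eqref{EqMoments} and \eqref{EqSum} give $\E^0[|\phi(z)|M^2]\le C$.

If $M>0$, then $C_z$ meets a disc of the first generation, so $\E^0[|\phi(z)|;M>0]\le C$. By the Cauchy--Schwarz inequality, for every $\eta>0$,
\[
c\le w(z)\le C\eta+C\,\E^0\big[|\phi(z)|;M\ge\eta\big]^{1/2}.
\]
Fix $\eta$ so small that the last expectation is bounded below, uniformly in $z\in W$.

Let $\nu(\Gamma)$ be the average of $|\phi|\one_\Gamma$ over the vertices of $W$. The signs of the clusters are independent, so $\E^0\sum_\Gamma\nu(\Gamma)^2$ is the variance of the average of $\phi$ over $W$, which is bounded. Let $N$ be the number of clusters that meet $W$ and have flux at least $\eta$. Averaging over $z$ gives
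\[
c\le\E^0\sum_{\Gamma:\,M(\Gamma)\ge\eta}\nu(\Gamma)\le C\,\E^0[N]^{1/2}.
\]
These clusters leave $W'$, so $\E^0[N^2]\le C$ by Corollary \ref{CorCross}. Hence $\P^0(N\ge1)\ge\E^0[N]^2/\E^0[N^2]\ge c$.
\end{proof}

\begin{thebibliography}{ALS20b}

\bibitem[ALS20a]{ALS1} J.~Aru, T.~Lupu and A.~Sep\'ulveda. First passage sets of the 2D continuum Gaussian free field. \textit{Probab. Theory Related Fields} 176, 2020.

\bibitem[ALS20b]{ALS2} J.~Aru, T.~Lupu and A.~Sep\'ulveda. The first passage sets of the 2D Gaussian free field: convergence and isomorphisms. \textit{Comm. Math. Phys.} 375, 2020. Statement numbers refer to the May 2018 version, arXiv:1805.09204.

\bibitem[ALS23]{ALS3} J.~Aru, T.~Lupu and A.~Sep\'ulveda. Excursion decomposition of the 2D continuum GFF. arXiv:2304.03150.

\bibitem[CD26]{CD} Z.~Cai and J.~Ding. Scaling limit of critical loop soup clusters in three, four, and five dimensions. arXiv:2609.08702.

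\bibitem[DPR22]{DPR1} A.~Drewitz, A.~Pr\'evost and P.-F.~Rodriguez. Cluster capacity functionals and isomorphism theorems for Gaussian free fields. \textit{Probab. Theory Related Fields} 183, 2022.

\bibitem[DPR23]{DPR2} A.~Drewitz, A.~Pr\'evost and P.-F.~Rodriguez. Critical exponents for a percolation model on transient graphs. \textit{Invent. Math.} 232, 2023.

\bibitem[DW20]{DW} J.~Ding and M.~Wirth. Percolation for level-sets of Gaussian free fields on metric graphs. \textit{Ann. Probab.} 48, 2020.

\bibitem[Jan84]{Ja} S.~Janson. Bounds on the distributions of extremal values of a scanning process. \textit{Stochastic Process. Appl.} 18, 1984.

\bibitem[KPS26]{KPS} A.~Karrila, E.~Peltola and L.~Schoug. Level lines of the Gaussian free field and $c=1$ degenerate conformal blocks. arXiv:2606.22228.

\bibitem[LJ11]{LJ} Y.~Le Jan. \textit{Markov paths, loops and fields}. Lecture Notes in Mathematics 2026, Springer, 2011.

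\bibitem[LL10]{LL} G.~F.~Lawler and V.~Limic. \textit{Random walk: a modern introduction}. Cambridge University Press, 2010.

\bibitem[LiW21]{LiuWu} M.~Liu and H.~Wu. Scaling limits of crossing probabilities in metric graph GFF. \textit{Electron. J. Probab.} 26, 2021.

\bibitem[Lup16]{Lu1} T.~Lupu. From loop clusters and random interlacements to the free field. \textit{Ann. Probab.} 44, 2016.

\bibitem[Lup19]{Lu2} T.~Lupu. Convergence of the two-dimensional random walk loop-soup clusters to CLE. \textit{J. Eur. Math. Soc.} 21, 2019.

\bibitem[LW18]{LW} T.~Lupu and W.~Werner. The random pseudo-metric on a graph defined via the zero-set of the Gaussian free field on its metric graph. \textit{Probab. Theory Related Fields} 171, 2018.

\bibitem[LuW21]{LuWu} T.~Lupu and H.~Wu. A level line of the Gaussian free field with measure-valued boundary conditions. arXiv:2106.15169.

\bibitem[Pr\'e23]{Pr} A.~Pr\'evost. Percolation for the Gaussian free field on the cable system: counterexamples. \textit{Electron. J. Probab.} 28, 2023.

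\bibitem[PW17]{PW} E.~Powell and H.~Wu. Level lines of the Gaussian free field with general boundary data. \textit{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53, 2017.

\end{thebibliography}
\end{document}
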